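\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,amscd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{compl}[thm]{Complement}
\theoremstyle{remark}
\newtheorem{rema}[thm]{Remark}
\numberwithin{equation}{section}

\def\gg{\mathfrak g}
\def\hh{\mathfrak h}
\def\kk{\mathfrak k}
\def\fl{\mathfrak l}
\def\fn{\mathfrak n}
\def\fq{\mathfrak q}
\def\fs{\mathfrak s}
\def\ft{\mathfrak t}
\def\HH{\mathcal H}
\def\JJ{\mathcal J}
\def\RR{\mathcal R}
\def\Cl{\mathcal C}
\def\CC{\mathbb C}
\def\ZZ{\mathbb Z}
\def\TT{\mathrm T}
\def\Ad{\mathrm{Ad}}
\def\ad{\mathrm{ad}}
\def\im{\operatorname{im}}
\def\Hom{\mathrm{Hom}}
\def\Rep{\mathrm{Rep}}
\def\RepC{\Rep(\pi,G)_{\overline{\mathbf C}}}
\def\HomC{\Hom(\pi,G)_{\overline{\mathbf C}}}
\def\oth{\overline\theta}
\def\git{/\!\!/}

\title[Momentum duality and singularities of moduli spaces]
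{Momentum duality without non-degeneracy, and the singularities of quasi Poisson moduli spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\noindent
Fix a Lie group $G$, an invariant symmetric $2$-tensor over its Lie algebra, and an invariant symmetric bilinear form on that Lie algebra. Huebschmann's momentum duality matches non-degenerate quasi Poisson structures with quasi Hamiltonian structures when the tensor is the inverse of the form. We find the exact range of validity of this duality for an arbitrary tensor and an arbitrary form, and we give a leafwise version that requires no non-degeneracy at all. We then carry the duality through singular reduction. For complex reductive $G$, every reduction of a non-singular affine quasi Hamiltonian variety has finitely many symplectic leaves, and its normalization has symplectic singularities in the sense of Beauville. This applies to tame and wild character varieties for every genus, group, and choice of conjugacy classes. For connected $G$, positive genus, and closed conjugacy classes, we prove that the tame character varieties are already normal. In genus zero this fails: we construct a counterexample for $\mathrm{Sp}_4$.
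\end{abstract}

\maketitle

\noindent
2020 Mathematics Subject Classification. Primary: 53D30. Secondary: 14B05, 14L24, 14M35, 53D17, 53D20.

\smallskip\noindent
Keywords and Phrases: Quasi Poisson structure, quasi Hamiltonian structure, momentum duality, singular reduction, symplectic singularity, character variety, normality.

\tableofcontents

\section{Introduction}

Let $G$ be a Lie group with Lie algebra $\gg$, let $\HH\in\gg\otimes\gg$ be an $\Ad$-invariant symmetric $2$-tensor, and let $B$ be an $\Ad$-invariant symmetric bilinear form on $\gg$. On a $G$-manifold $M$ with an equivariant map $\Phi\colon M\to G$, the tensor $\HH$ governs the quasi Poisson structures $P$ and the form $B$ governs the quasi Hamiltonian $2$-forms $\sigma$. We determine how far the duality between $P$ and $\sigma$ reaches when the data degenerate, and what it implies for singular reduced spaces.

Quasi Hamiltonian spaces originate in \cite{AMM98}. Their equivalence with non-degenerate Hamiltonian quasi Poisson manifolds is due to \cite{AKSM02} for compact groups, and to \cite{BC05,ABM09} for a general non-degenerate $B$. Huebschmann \cite{Hue22} develops both theories for arbitrary $\HH$ and $B$ and defines {\em momentum duality\/} in that generality. His main theorem \cite[Theorem 7.9]{Hue22} says that this duality is a bijection between the non-degenerate objects of the two kinds, compatible with the integrability conditions, provided that $\HH=B^{-1}$. His main application \cite[Theorems 5.17 and 8.6]{Hue22} endows algebraic reductions, among them the possibly singular representation spaces of surface groups, with the structure of an affine Poisson variety. It leaves the nature of the singularities open.

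For closed surfaces, the singularities are by now known to be symplectic \cite{BS23,HSS24,Shu24}. With punctures, the papers \cite{ST22,KS23} treat $\mathrm{GL}_n$ through multiplicative quiver varieties. For a general connected reductive group, Su \cite{Su26} obtains normality criteria and results on canonical singularities under a genericity condition that excludes reducible representations. Arg\"uz and Bousseau \cite{AB26} record as unknown whether the character varieties with prescribed conjugation invariants at the punctures are always $\mathbb Q$-factorial with canonical singularities.

Our first aim is to remove the hypothesis $\HH=B^{-1}$. Let $a\colon\gg\to\TT M$ be the infinitesimal action, $\theta$ the pullback under $\Phi$ of the left Maurer--Cartan form, and $\nu=1-\HH B$. Theorem \ref{duality} shows that Huebschmann's correspondence holds, integrability included, whenever
\begin{equation}\label{star}
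a\,\nu\,(1+\Ad_\Phi)^2=0\quad\text{and}\quad(1+\Ad_\Phi)^2\,\nu\,\theta=0,
\end{equation}
and that no dual pair exists otherwise. Thus \eqref{star} is the optimal hypothesis. It is restrictive, and Theorem \ref{leafwise} supplies the substitute that is always available: for every $\HH$, every Hamiltonian quasi Poisson structure is dual to a $2$-form along the leaves of a canonical foliation. The proofs are direct calculations and make no use of Dirac structures.

Our second aim is to follow the duality into the singularities. Let $G$ be complex reductive and $M$ a non-singular affine quasi Hamiltonian $G$-variety. Theorem \ref{reduction} describes the symplectic leaves of $M\git G$ and shows that the $2$-form dual to the bracket on a leaf is regular on every resolution of the closure of that leaf. Consequently, for every conjugacy class $\Cl$, {\em the reduction $\Phi^{-1}(\overline\Cl)\git G$ has finitely many leaves and its normalization has symplectic singularities}. There is no hypothesis on stabilizers, on the flatness of $\Phi$, or on the codimension of the singular locus. Theorem \ref{moduli} draws the consequences for tame and wild character varieties, and in the tame case for degenerate $\HH$ as well.

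It is natural to ask whether the normalization can be omitted. For the representation spaces of a connected group with closed conjugacy classes the answer depends on the genus. They are always normal in positive genus (Theorem \ref{normal}, which covers many non-closed classes too), and they need not be normal in genus zero (Theorem \ref{nonnormal}). For regular classes we obtain normality in every genus by combining Theorem \ref{reduction} with a theorem of \cite{Su26}. This settles the part of the question in \cite{AB26} that concerns canonical singularities, for the reduced structure. For simply connected semisimple groups it also removes the genericity hypothesis from Su's log Calabi--Yau compactification of these varieties (Corollary \ref{logcy}).

Sections \ref{reps} and \ref{prelim} fix the notation. Section \ref{md} treats momentum duality, Section \ref{red} reduction, and Section \ref{ms} the moduli spaces. Section \ref{schol} comments on the provenance of the methods and on what remains open.

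\section{Representations of surface groups}\label{reps}

In this section and in Sections \ref{red} and \ref{ms}, the ground field is $\CC$ and $G$ is reductive, not necessarily connected. Varieties carry their reduced structure and need not be irreducible. Let
\[
\pi=\langle x_1,y_1,\dots,x_\ell,y_\ell,z_1,\dots,z_n;\ \textstyle\prod[x_j,y_j]\,z_1\cdots z_n\rangle
\]
be the fundamental group of a surface of genus $\ell\ge0$ with $n\ge1$ punctures. For conjugacy classes $\mathbf C=(\Cl_1,\dots,\Cl_n)$ in $G$, put
\[
\HomC=\{\chi\in\Hom(\pi,G);\ \chi(z_i)\in\overline\Cl_i\},\qquad \RepC=\HomC\git G.
\]
For closed, that is semisimple, classes, this is the affine variety $\Rep(\pi,G)_{\mathbf C}$ of \cite{Hue22}. The case of a single central class yields the twisted and untwisted representation spaces of a closed surface.

A normal variety has {\em symplectic singularities\/} when its non-singular locus carries a symplectic form whose pullback to a resolution extends to a regular $2$-form. Such singularities are rational Gorenstein, hence canonical \cite[Proposition 1.3]{Bea00}.

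\section{Preliminaries}\label{prelim}

In this section and in Subsection \ref{pairs}, manifolds, groups, and tensors are smooth, analytic, or affine algebraic in characteristic zero. In the last case we make pointwise arguments over an algebraic closure. An asterisk on a linear map denotes its transpose.

\subsection{Momentum mappings}
Let $M$ be a $G$-manifold and $\Phi\colon M\to G$ a map that is equivariant for conjugation. We keep the sign conventions of \cite{Hue22}. The action $a(\xi)=\xi_M=\frac d{dt}|_{0}\exp(-t\xi)$ preserves brackets, and $\xi_G=\xi^L-\xi^R$. Let $\theta,\oth\colon\TT M\to\gg$ be the pullbacks under $\Phi$ of the left and right Maurer--Cartan forms, and put $A=\Ad_\Phi$. Then
\begin{equation}\label{mc}
\oth=A\theta,\quad \theta a=1-A^{-1},\quad d\theta(u,v)=-[\theta u,\theta v],\quad d\oth(u,v)=[\oth u,\oth v].
\end{equation}
The endomorphisms $S=1+a\oth$ and $\rho=a(\theta-\oth)$ of $\TT M$ therefore satisfy
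\begin{equation}\label{twist}
S^{-1}=1-a\theta,\quad Sa=aA,\quad\theta S=A\theta,\quad\rho=2-S-S^{-1}.
\end{equation}

We view $\HH$ and $B$ as maps $\gg^*\to\gg$ and $\gg\to\gg^*$, so that $A\HH A^*=\HH$ and $A^*BA=B$. Let $P$ be an invariant bivector field and $\sigma$ an invariant $2$-form. Write $\{f,h\}=P(df,dh)=X_fh$, where $X_f=P^\sharp df$, and $\sigma^\flat v=\sigma(v,\,\cdot\,)$. The map $\Phi$ is a {\em momentum mapping\/} for $P$ relative to $\HH$, respectively for $\sigma$ relative to $B$, when
\begin{equation}\label{mom}
P^\sharp\theta^*=\tfrac12a(1+A)\HH,\qquad\text{respectively}\qquad\sigma^\flat a=\tfrac12(\theta+\oth)^*B.
\end{equation}
From now on $P$ and $\sigma$ always denote invariant tensors subject to \eqref{mom}. They are {\em momentum dual\/} when
\begin{equation}\label{dual}
P^\sharp\sigma^\flat=1-\tfrac14\rho.
\end{equation}
We call $\sigma$ {\em non-degenerate\/} when $\ker\sigma^\flat\cap\ker\theta=0$, and $P$ {\em non-degenerate\/} when $\ker P^\sharp\cap\ker a^*=0$. These are the $\Phi$-non-degeneracy and the $G$-quasi non-degeneracy of \cite{Hue22}.

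\subsection{Two tensors that are not skew}
Following \cite{LBS11,Sev15}, we add symmetric parts to $P$ and $\sigma$:
\[
\Pi=P^\sharp+\tfrac12a\HH a^*,\qquad\Sigma=\sigma^\flat+\tfrac12\theta^*B\theta.
\]
By \eqref{mc}, skew-symmetry together with \eqref{mom} is equivalent to
\begin{align}
\Pi+\Pi^*&=a\HH a^*,&\Pi\theta^*&=a\HH,\label{PP}\\
\Sigma+\Sigma^*&=\theta^*B\theta,&\Sigma a&=\theta^*B.\label{SS}
\end{align}
Non-degeneracy reads $\ker\Pi\cap\ker a^*=0$ and $\ker\Sigma\cap\ker\theta=0$, respectively. Transposing the second identity of each line and inserting the first gives
\begin{align}
\oth\Pi&=-\HH a^*,&\Pi^*&=-S\Pi=-\Pi (S^*)^{-1},&2P^\sharp&=(1+S)\Pi,\label{P2}\\
a^*\Sigma&=-B\oth,&\Sigma^*&=-\Sigma S^{-1}=-S^*\Sigma,&2\sigma^\flat&=\Sigma(1+S^{-1}).\label{S2}
\end{align}
Put $E=1-\Pi\Sigma$ and $\nu=1-\HH B$. It follows that $E$ commutes with $S$, and that
\begin{equation}\label{E}
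Ea=a\nu,\quad\theta E=\nu\theta,\quad E^*=1-\Sigma\Pi,\quad P^\sharp\sigma^\flat=(1-\tfrac14\rho)(1-E).
\end{equation}
Hence
\begin{equation}\label{dualE}
P\text{ and }\sigma\text{ are momentum dual}\iff E=\tfrac14\rho E\iff(1+S)^2E=0.
\end{equation}

\subsection{The integrability defects}
For a function $f$ on $M$, put $\xi_f=\HH a^*df\colon M\to\gg$. Define a trivector field $\JJ_P$ and a $3$-form $\RR_\sigma$ by
\begin{align*}
\JJ_P(df,dg,dh)&=\{f,\{g,h\}\}+\{g,\{h,f\}\}+\{h,\{f,g\}\}-\tfrac14\langle a^*df,[\xi_g,\xi_h]\rangle,\\
\RR_\sigma(u,v,w)&=d\sigma(u,v,w)-\tfrac12B([\theta u,\theta v],\theta w).
\end{align*}
The tensor $P$ is {\em quasi Poisson\/} when $\JJ_P=0$, and $\sigma$ is {\em quasi closed\/} when $\RR_\sigma=0$. These are the conditions $[P,P]=\phi_M$ and $d\sigma=\Phi^*\lambda$ of \cite{Hue22}; for the normalization of the former see also \cite[Sections 2 and 3]{LBS15}.

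\begin{lem}\label{basic}
For $\xi\in\gg$ and $\mu\in\gg^*$, the contractions $\RR_\sigma(a\xi,\,\cdot\,,\,\cdot\,)$ and $\JJ_P(\theta^*\mu,\,\cdot\,,\,\cdot\,)$ vanish.
\end{lem}

\begin{proof}
By the invariance of $\sigma$, together with \eqref{mom} and \eqref{mc},
\[
d\sigma(a\xi,u,v)=-\tfrac12B\big(\xi,(d\theta+d\oth)(u,v)\big)=\tfrac12B\big((1-A^{-1})\xi,[\theta u,\theta v]\big).
\]
This is the first claim.

For the second, let $f=\varphi\circ\Phi$ and write $\xi^+=\frac12(\xi^L+\xi^R)$. By \eqref{mom}, $X_f=a\HH\zeta$, where $\zeta\colon M\to\gg^*$ is given by $\langle\zeta,\xi\rangle=(\xi^+\varphi)\circ\Phi$. By skew-symmetry, $d\Phi(X_g)=-\xi_g^+$ for every function $g$. The cyclic sum in $\JJ_P(df,dg,dh)$ equals $(\mathcal L_{X_f}P)(dg,dh)$. Since $P$ is invariant, only the derivatives of $\zeta$ contribute to it. With $\xi_g$ and $\xi_h$ frozen at the point under consideration, its value is
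\[
\langle X_h\zeta,\xi_g\rangle-\langle X_g\zeta,\xi_h\rangle=[\xi_g^+,\xi_h^+]\varphi=\tfrac14[\xi_g,\xi_h]_G\,\varphi=\tfrac14\langle a^*df,[\xi_g,\xi_h]\rangle.\qedhere
\]
\end{proof}

\section{Momentum duality}\label{md}

\subsection{An arbitrary tensor and an arbitrary form}\label{pairs}

\begin{lem}\label{calc}
Let $m\in M$, and let $f,g,h$ be functions whose differentials at $m$ lie in $\ker E^*$. Suppose that $df_1(E\Pi df_2)$ vanishes to second order at $m$ for all $f_1,f_2\in\{f,g,h\}$. Then, at $m$,
\[
\RR_\sigma(\Pi df,\Pi dg,\Pi dh)=\JJ_P(df,dg,dh).
\]
\end{lem}

\begin{proof}
Put $Y_f=\Pi df$, so that $\oth Y_f=-\xi_f$ and $\Sigma Y_f=df-E^*df$. Let $\hat f$ be the fundamental vector field of the constant $\xi_f(m)$. At $m$ we have $Y_f=X_f+\frac12\hat f$ and, by \eqref{E}, $B\xi_f=a^*df$. The same holds for $g$ and $h$. The hypotheses give $\sigma(Y_g,Y_h)=-\{g,h\}$ up to terms that vanish to second order at $m$, and
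\[
\sigma(Y_h,v)=dh(v)+\tfrac12B(\xi_h,\oth v),\qquad v\in\TT_mM.
\]
Let $\sum$ denote the cyclic sum over $f,g,h$. Since $\sum[Y_f,Y_g]h=2\sum Y_f\{g,h\}$, Cartan's formula yields, at $m$,
\begin{equation}\label{cartan}
d\sigma(Y_f,Y_g,Y_h)=\sum Y_f\{g,h\}+\tfrac12\sum B\big(\xi_h,\oth[Y_f,Y_g]\big).
\end{equation}
By \eqref{mc}, $\oth[Y_f,Y_g]=Y_g\xi_f-Y_f\xi_g-[\xi_f,\xi_g]$. Moreover
\[
B(\xi_h,Y_f\xi_g)=Y_f(\hat hg)=\{f,\hat hg\}+\tfrac12\hat f\hat hg.
\]
Put $c=B(\xi_f,[\xi_g,\xi_h])=[\hat g,\hat h]f$, evaluated at $m$. The invariance of $P$ now gives
\[
B\big(\xi_h,\oth[Y_f,Y_g]\big)=-\hat h\{f,g\}+\tfrac12(\hat g\hat hf-\hat f\hat hg)-c.
\]
The cyclic sum of this expression is $-\sum\hat f\{g,h\}-\frac32c$. Hence \eqref{cartan} equals $\sum\{f,\{g,h\}\}-\frac34c$. Finally, $\frac12B([\theta Y_f,\theta Y_g],\theta Y_h)=-\frac12c$.
\end{proof}

\begin{thm}\label{duality}
Let $\HH$ and $B$ be arbitrary.
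\begin{enumerate}
\item If $P$ and $\sigma$ are momentum dual, then \eqref{star} holds at every point of $M$, both $P$ and $\sigma$ are non-degenerate, and each determines the other.
\item If \eqref{star} holds at every point, then momentum duality is a bijection between the non-degenerate $P$ and the non-degenerate $\sigma$.
\item Every momentum dual pair satisfies
\begin{equation}\label{JR}
\JJ_P(\alpha,\beta,\gamma)=\RR_\sigma(\Pi\alpha,\Pi\beta,\Pi\gamma),
\end{equation}
and $P$ is quasi Poisson if and only if $\sigma$ is quasi closed.
\end{enumerate}
When $\HH=B^{-1}$, momentum duality means $\Pi=\Sigma^{-1}$.
\end{thm}

\begin{proof}
(1) Compose $(1+S)^2E=0$ with $a$ and with $\theta$. By \eqref{twist} and \eqref{E}, this gives \eqref{star}. The remaining claims are in \cite[Propositions 7.3 and 7.5]{Hue22}; we recall the reason. The map $P^\sharp\sigma^\flat$ is the identity on $\ker\theta$, so $\sigma$ is non-degenerate. Thus $\sigma^\flat+\theta^*\colon\TT M\oplus\gg^*\to\TT^*M$ is an epimorphism of vector bundles, and $P$ is determined by
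\begin{equation}\label{formula}
P^\sharp(\sigma^\flat v+\theta^*\mu)=(1-\tfrac14\rho)v+\tfrac12a(1+A)\HH\mu.
\end{equation}
The transpose of \eqref{dual} gives the same assertions with the roles of $P$ and $\sigma$ interchanged.

(2) Let $\sigma$ be non-degenerate. It suffices to solve \eqref{PP} and \eqref{dualE} for $\Pi$ at each point $m$. Indeed, \eqref{formula} then shows that the solution is unique, hence invariant, and that it is smooth, analytic, or algebraic along with $\sigma$.

Split $\TT_mM$ into the part where $S-1$ is invertible and the part where it is nilpotent, and split $\gg$ likewise with respect to $A-1$. By \eqref{twist} and \eqref{S2}, the maps $a,\theta,\HH,B,\Sigma$ respect these splittings and their duals. We may therefore treat the two parts separately.

On the first part, $a$ and $\theta$ are isomorphisms. Put $\Pi=a\HH(\theta^*)^{-1}$. Then
\[
\theta(\Pi+\Pi^*)\theta^*=(2-A-A^{-1})\HH=\theta a\HH a^*\theta^*,
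\]
so \eqref{PP} holds. Also $(1+S)^2Ea=a\nu(1+A)^2=0$, so \eqref{dualE} holds.

On the second part, $1+A$ is invertible, and \eqref{star} says that $a\HH B=a$ and $\HH B\theta=\theta$. If $\Sigma v=0$, then $B\theta v=0$ by \eqref{S2}, whence $\theta v=0$ and $v=0$. Put $\Pi=\Sigma^{-1}$, so that $E=0$. From $\Sigma a\HH=\theta^*B\HH=\theta^*$ we get $\Pi\theta^*=a\HH$, and then
\[
\Pi+\Pi^*=\Pi(\Sigma+\Sigma^*)\Pi^*=a\HH B\HH a^*=a\HH a^*.
\]

The substitution
\[
(\TT_mM,\gg,a,\theta,A,S,\Sigma,\Pi,B,\HH)\longmapsto(\TT^*_mM,\gg^*,\theta^*,a^*,A^*,S^*,\Pi,\Sigma,\HH,B)
\]
interchanges \eqref{PP} with \eqref{SS} and the two notions of non-degeneracy, and it preserves \eqref{star} and \eqref{dualE}. Thus the same argument produces $\sigma$ from $P$.

(3) Let $d=\dim M$. Then $\TT_m^*M=\ker(\rho^*)^d\oplus\im(\rho^*)^d$, and the second summand lies in $\im\theta^*$. When an argument lies in $\im\theta^*$, both sides of \eqref{JR} vanish, by Lemma \ref{basic} and \eqref{PP}. So let $f,g,h$ have their differentials at $m$ in $\ker(\rho^*)^d$. By \eqref{dualE} and $\rho\Pi=\Pi\rho^*$,
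\[
E^*=E^*(\tfrac14\rho^*)^d,\qquad E\Pi=(\tfrac14\rho)^d\,E\Pi\,(\tfrac14\rho^*)^d.
\]
Hence Lemma \ref{calc} applies and proves \eqref{JR}. Since $\TT M=\im\Pi+\im a$, Lemma \ref{basic} and \eqref{JR} show that $\JJ_P=0$ if and only if $\RR_\sigma=0$.

Finally, if $\nu=0$, then $E\rho=0$ by \eqref{E}, and \eqref{dualE} becomes $E=0$.
\end{proof}

\begin{rema}
Condition \eqref{star} holds for all $\HH$ and $B$ when $M$ is the conjugacy class of an involution. On the other hand, it forces $\HH=B^{-1}$ as soon as there is a point where $a$ is injective and $1+A$ is invertible. A duality valid for every $\HH$ must therefore take a different form.
\end{rema}

\subsection{Leafwise duality}
In this subsection manifolds are smooth or analytic. The ideal $\hh=\HH(\gg^*)$ carries the non-degenerate invariant form $B_\hh(\HH\mu,\eta)=\mu(\eta)$. Define a {\em leaf datum\/} at $m$ to be a subspace $D\subseteq\TT_mM$ with $a(\hh)\subseteq D$ and $\theta(D)\subseteq\hh$, together with a $2$-form $\sigma_D$ on $D$ such that $\ker\sigma_D^\flat\cap\ker\theta=0$ and
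\[
\sigma_D(a\xi,v)=\tfrac12B_\hh\big(\xi,(\theta+\oth)v\big),\qquad\xi\in\hh,\ v\in D.
\]

\begin{thm}\label{leafwise}
Let $\HH$ be arbitrary. At each point, the formulas
\[
D=\im\Pi,\qquad\sigma_D(\Pi\alpha,\Pi\beta)=P(\beta,\alpha)
\]
establish a bijection between all bivectors subject to \eqref{mom} and all leaf data. An invariant bivector field $P$ subject to \eqref{mom} is quasi Poisson if and only if every point lies on an immersed submanifold $L$ with $\TT L=D|_L$ on which
\[
d\sigma_D(u,v,w)=\tfrac12B_\hh([\theta u,\theta v],\theta w).
\]
\end{thm}

\begin{proof}
By \eqref{P2}, $\Pi$ and $\Pi^*$ have the same image $D$. Hence $\Pi=\iota\Pi_D\iota^*$, where $\iota$ is the inclusion of $D$ and $\Pi_D\colon D^*\to D$ is invertible. By \eqref{PP} and \eqref{P2}, $a(\hh)\subseteq D$ and $\theta(D)\subseteq\hh$.

Now let $D$ be any subspace with these two properties and let $\Pi_D$ be invertible. Condition \eqref{PP} for $\iota\Pi_D\iota^*$ is equivalent to \eqref{PP} for $\Pi_D$ relative to $a|_\hh$, $\theta|_D$, and $B_\hh^{-1}$. This in turn is equivalent to \eqref{SS} for $\Sigma_D=\Pi_D^{-1}$ relative to $B_\hh$. By \eqref{S2}, every solution $\Sigma_D$ of \eqref{SS} has $\ker\Sigma_D\subseteq\ker\theta$, so it is invertible exactly when its skew part is non-degenerate. The skew part of $\Pi_D^{-1}$ is the form $\sigma_D$ in the statement. This proves the first claim.

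Let $L$ satisfy $\TT L=D|_L$. Then $P$ and the action of $\hh$ are tangent to $L$, and $\theta$ and $\oth$ restrict to $\hh$-valued forms subject to \eqref{mc}. The proof of Lemma \ref{calc} uses only these infinitesimal data. It applies on $L$, with $E=0$, and gives $\JJ_P=\RR_{\sigma_D}(\Pi\,\cdot\,,\Pi\,\cdot\,,\Pi\,\cdot\,)$ along $L$. It remains to know that such submanifolds exist when $P$ is quasi Poisson. In that case $\Pi$ is the anchor of a Lie algebroid structure on $\TT^*M$, so its image is integrable; see \cite{LBS11} and \cite[Section 2]{Sev15}, where $\HH$ is arbitrary.
\end{proof}

When $\HH$ and $P$ are both non-degenerate, $D=\TT M$, and we recover \cite[Theorem 7.9]{Hue22}.

\section{Quasi Poisson reduction and singularities}\label{red}

Let $G$ be complex reductive and $M$ a non-singular affine $G$-variety, with an algebraic quasi Poisson structure $P$ and momentum mapping $\Phi$ relative to $\HH$. Let $q\colon M\to Q=M\git G$ be the quotient map. For $f\in\CC[Q]$ we have $a^*df=0$. Hence $Q$ is a Poisson variety, and the invariant vector field $X_f=\Pi df$ satisfies $\theta X_f=0$.

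We call an invariant algebraic $2$-form $\sigma$ a {\em companion\/} of $P$ when it has $\Phi$ as momentum mapping relative to some $B$ and
\begin{equation}\label{companion}
\sigma(X_f,X_h)=\{h,f\},\qquad f,h\in\CC[Q].
\end{equation}
By the transpose of \eqref{dual}, a momentum dual is a companion.

For a subgroup $K$, let $M_K$ be the set of points with closed orbit and stabilizer $K$. We use the following consequences of the slice theorem \cite{Lun73,LR79}. Up to conjugacy, $M_K$ is non-empty for only finitely many $K$, and these are reductive. The set $M_K$ is open in the non-singular variety $M^K$. Its image $q(M_K)$ is locally closed and non-singular, and $M_K\to q(M_K)$ is a principal $N_G(K)/K$-bundle. For $m\in M_K$, the differentials at $m$ of the invariant functions fill out $(\ker a^*)^K$.

For $c\in G$, put $Q_{K,c}=q(M_K\cap\Phi^{-1}(c))$. As $(K,c)$ ranges over pairs up to simultaneous conjugation, the non-empty sets $Q_{K,c}$ partition $Q$.

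\begin{thm}\label{reduction}
\begin{enumerate}
\item Suppose that $P$ has a companion. Let $Y\subseteq Q$ be an irreducible closed Poisson subvariety whose bracket is non-degenerate at a general point. Then the normalization of $Y$ has symplectic singularities, the symplectic form being the inverse of the bracket.
\item Suppose that $\HH$ and $P$ are non-degenerate. Then each $Q_{K,c}$ is a non-singular locally closed subvariety, and its connected components are symplectic leaves of $Q$. For every conjugacy class $\Cl$, the reduction $\Phi^{-1}(\overline\Cl)\git G$ is a finite union of leaves. Its normalization, and the normalization of the closure of each leaf, have symplectic singularities.
\end{enumerate}
\end{thm}

We prove the theorem after two lemmas on the extension of forms.

\subsection{Conjugacy classes}
For any $B$, a conjugacy class $\Cl$ carries a unique $2$-form $\tau_\Cl$ for which the inclusion into $G$ is a momentum mapping. The following lemma is the multiplicative version of an argument of Panyushev \cite{Pan91} and Hinich \cite{Hin91} for nilpotent orbits.

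\begin{lem}\label{classes}
Let $Y'$ be a non-singular irreducible variety and $\varphi\colon Y'\to\overline\Cl$ a morphism whose image meets $\Cl$. Then $\varphi^*\tau_\Cl$ extends to a regular form on $Y'$.
\end{lem}

\begin{proof}
Let $c=s\exp(e)$ be the Jordan decomposition of a point of $\Cl$, and let $\fl$ be the Lie algebra of the reductive group $Z_G(s)$. In a faithful representation, the semisimple part of $x\in\overline\Cl$ is a fixed polynomial in $x$. It thus defines an equivariant morphism from $\overline\Cl$ to the closed class of $s$, whence $\overline\Cl=G\times^{Z_G(s)}\overline{Z_G(s)\cdot c}$.

Grade $\fl$ by an $\mathfrak{sl}_2$-triple through $e$, trivially if $e=0$. Let $R\subseteq Z_G(s)$ be the stabilizer of the filtration $(\fl_{\ge j})$ and let $U=\exp\fl_{\ge2}$. By Jacobson--Morozov theory, $R$ is parabolic with Lie algebra $\fl_{\ge0}$, it contains $Z_G(c)$, and $R\cdot c$ is open and dense in $sU$. Consequently
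\[
\widetilde\Cl=G\times^R sU\longrightarrow\overline\Cl
\]
is proper and identifies a dense open orbit with $\Cl$.

The form $\tau_\Cl$ vanishes on $R\cdot c$. Indeed, both Maurer--Cartan forms take values in $\fl_{\ge2}$ on $sU$, and $B(\fl_{\ge0},\fl_{\ge2})=0$ by invariance. Hence, in the pullback of $\tau_\Cl$ to $G\times(R\cdot c)$, only contractions with fundamental vector fields occur. By \eqref{mom}, these extend regularly to $G\times sU$. So $\tau_\Cl$ extends to the non-singular variety $\widetilde\Cl$. By properness, $\varphi$ lifts to $\widetilde\Cl$ outside a subset of codimension at least two, and the claim follows.
\end{proof}

\subsection{Descent of regularity}

\begin{lem}\label{descent}
Let $Z$ be an affine $G$-variety with irreducible quotient $q\colon Z\to Y$, and let $\varpi$ be a regular differential form on a dense non-singular open subset $Y^\circ\subseteq Y$. Suppose that $(qz)^*\varpi$ extends regularly to $Y'$ whenever $z\colon Y'\to Z$ is a morphism from a non-singular irreducible variety whose image meets $q^{-1}(Y^\circ)$. Then $\varpi$ extends regularly to every resolution of $Y$.
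\end{lem}

\begin{proof}
Let $\widetilde Y$ be an affine open subset of a resolution and $D=\{y_1=0\}$ a prime divisor in it, with reduced equation $y_1$. It suffices to show that $\varpi$ has no pole along any such $D$.

By the Reynolds operator, $Z\times_Y\widetilde Y\to\widetilde Y$ is again a quotient by $G$. It is therefore surjective and maps closed invariant subsets to closed subsets. Let $Z_1$ be the closure of the part of $Z\times_Y\widetilde Y$ that lies over $Y^\circ$ and off $D$. Its image is closed and dense, so $Z_1$ maps onto $\widetilde Y$. Choose an irreducible component of $Z_1$ whose image contains the generic point of $D$. The function $y_1$ is not identically zero on the normalization of this component, and some component $D'$ of its zero divisor dominates $D$. Let $Y'$ be the non-singular locus of that normalization. It meets $D'$, and we have a commutative diagram
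\[
\begin{CD}
D'\cap Y'@>>>Y'@>z>>Z\\
@VVV@VVV@VVqV\\
D@>>>\widetilde Y@>>>Y.
\end{CD}
\]

At a general point of $D'$, the map $D'\to D$ is a submersion. Hence, in suitable analytic coordinates, $Y'\to\widetilde Y$ takes the form
\[
(u,y_2,\dots,y_d,w)\longmapsto(u^k,y_2,\dots,y_d),\qquad k\ge1.
\]
A coefficient of $\varpi$ of order $r$ along $D$ gives a coefficient of the pullback of order $kr+k-1$ or $kr$ along $D'$, according as its monomial contains $dy_1$ or not. Distinct monomials remain distinct. The pullback is regular by hypothesis, and in either case this forces $r\ge0$.
\end{proof}

\subsection{Proof of Theorem \ref{reduction}}

(1) Choose a dense open subset $Y^\circ\subseteq Y$ that is non-singular, symplectic, and contained in a single stratum $q(M_K)$. Let $\varpi$ be its symplectic form, so that $\varpi(X_f,X_h)=\{h,f\}$. Let $Z^\circ$ be the union of the closed orbits over $Y^\circ$. It is a fiber bundle over $Y^\circ$ with fiber $G/K$, and hence non-singular. The closed orbit in a fiber of $q$ is the unique orbit of least dimension, so
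\[
Z^\circ=\{m\in q^{-1}(Y^\circ);\ \dim G_m\ge\dim K\}.
\]
Thus $Z^\circ$ is closed in $q^{-1}(Y^\circ)$. Its closure $Z$ in $M$ satisfies $Z\git G=Y$ and $Z\cap q^{-1}(Y^\circ)=Z^\circ$.

For $f\in\CC[Q]$, the local flow of $X_f$ preserves $q^{-1}(Y)$, since $Y$ is Poisson. It also preserves the dimensions of stabilizers, since $X_f$ is invariant. So $X_f$ is tangent to $Z^\circ$. The images of the $X_f$ span $\TT Y^\circ$, and therefore the $X_f$ and the $\xi_M$ together span $\TT Z^\circ$. All their flows preserve the conjugacy class of $\Phi$. Since $Y^\circ$ is connected, $\Phi(Z^\circ)$ is a single class $\Cl$.

Let $\sigma$ be a companion. We claim that, on $Z^\circ$,
\begin{equation}\label{key}
q^*\varpi=\sigma-\Phi^*\tau_\Cl.
\end{equation}
Contraction with $\xi_M$ annihilates the left-hand side, and it annihilates the right-hand side by \eqref{mom}. On a pair $X_f,X_h$, the identity follows from \eqref{companion} and $d\Phi(X_f)=0$. This proves the claim.

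For $z\colon Y'\to Z$ as in Lemma \ref{descent}, the form $(qz)^*\varpi=z^*\sigma-(\Phi z)^*\tau_\Cl$ is regular, by Lemma \ref{classes}. Hence $\varpi$ is regular on every resolution of $Y$, and in particular on the non-singular locus of the normalization. The Poisson bracket also extends to the normalization \cite{Kal09}. On that locus the form and the Poisson tensor are both regular and are generically inverse to each other. So they are inverse everywhere, and $\varpi$ is symplectic.

\smallskip
(2) Put $B=\HH^{-1}$. By Theorem \ref{duality}, $P$ has a momentum dual and $\Pi=\Sigma^{-1}$. Let $m\in M_K$, and let $\kk=\ker a$ be the Lie algebra of $K$. The identities $\Sigma a=\theta^*B$ and $\oth\Pi=-\HH a^*$ give
\begin{equation}\label{rank}
\theta(\TT_mM)=\kk^\perp,\qquad\Pi(\ker a^*)=\ker\theta.
\end{equation}
Pass to $K$-invariants. The first identity shows that $\Phi$ has constant rank on $M_K$. Hence $F=M_K\cap\Phi^{-1}(c)$ is non-singular, with tangent space $(\ker\theta)^K$. The second shows that this tangent space consists of the values of the $X_f$, for $f\in\CC[Q]$.

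The set $N_G(K)F=M_K\cap\Phi^{-1}(N_G(K)\cdot c)$ is locally closed, and it is a homogeneous bundle with fiber $F$ over the orbit $N_G(K)\cdot c$. Hence its image $Q_{K,c}$ under the principal bundle $M_K\to q(M_K)$ is locally closed and non-singular, and $F\to Q_{K,c}$ is a submersion. Thus the Hamiltonian vector fields on $Q$ are tangent to each member $Q_{K,c}$ of the partition and span its tangent spaces. Its connected components are therefore leaves.

The reduction $\Phi^{-1}(\overline\Cl)\git G$ is the union of the $Q_{K,c}$ with $c\in\overline\Cl\cap Z_G(K)$. The closure $\overline\Cl$ consists of finitely many classes. For each of them, say $\Cl'$, the fixed point set $\Cl'\cap Z_G(K)$ is non-singular, with tangent space $(\gg/\gg^c)^K=\gg^K/(\gg^c)^K$ at $c$. So the orbits of $Z_G(K)$ in it are open, and finite in number. Hence only finitely many leaves occur. Each irreducible component of the reduction is then the closure of a leaf. The closure of a leaf is a Poisson subvariety, and (1) applies to it. \qed

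\begin{compl}\label{hamiltonian}
Let $M$ be a non-singular affine symplectic variety with a Hamiltonian $G$-action and equivariant momentum mapping $\mu\colon M\to\gg^*$. Then $\mu^{-1}(0)\git G$ has finitely many symplectic leaves, and its normalization has symplectic singularities.
\end{compl}

\begin{proof}
Take for $\sigma$ the symplectic form and for $\Pi$ its inverse, and replace $\Phi,\theta,c$ by $\mu,d\mu,0$. Then \eqref{rank} holds, with $\kk^\perp$ the annihilator of $\kk$. Identity \eqref{key} becomes $q^*\varpi=\sigma$, because $\sigma(\xi_M,\,\cdot\,)=d\langle\mu,\xi\rangle$ vanishes on $Z^\circ\subseteq\mu^{-1}(0)$. The rest of the proof is unchanged.
\end{proof}

\section{Moduli spaces over a Riemann surface}\label{ms}

\subsection{Symplectic singularities}
Let $M_{\ell,n}=G^{2\ell}\times G^{2n}$ be the fusion product of $\ell$ internally fused doubles and $n$ external doubles; see \cite[Subsection 4.7.6 and Section 6]{Hue22}. In coordinates $(x_j,y_j,u_i,v_i)$, an element $(g,g_1,\dots,g_n)$ of $G^{n+1}$ conjugates $x_j$ and $y_j$ by $g$ and sends $(u_i,v_i)$ to $(gu_ig_i^{-1},g_iv_ig^{-1})$. The momentum mapping is
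\[
\Phi=\Big(\prod[x_j,y_j]\prod u_iv_i,\ u_1^{-1}v_1^{-1},\dots,u_n^{-1}v_n^{-1}\Big).
\]
The quasi Poisson tensor is a sum of images of $\HH$ under left and right translations, and it is non-degenerate when $\HH$ is \cite{AKSM02,ABM09,Hue22}. The map $(u,v)\mapsto uv$ identifies the quotient of the double by its second copy of $G$ with the quasi Poisson manifold $G$. Hence, for $\Cl=\{1\}\times\Cl_1^{-1}\times\dots\times\Cl_n^{-1}$,
\begin{equation}\label{model}
\RepC=\Phi^{-1}(\overline\Cl)\git G^{n+1},
\end{equation}
with the Poisson structure of \cite[Section 8]{Hue22}.

\begin{thm}\label{moduli}
Let the reductive group $G$, the genus, and the conjugacy classes be arbitrary.
\begin{enumerate}
\item For non-degenerate $\HH$, the variety $\RepC$ has finitely many symplectic leaves. Its normalization, and that of the closure of each leaf, have symplectic singularities. The same holds for the wild character varieties of \cite{Boa14} with the formal monodromies confined to the closures of arbitrary conjugacy classes.
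\item For arbitrary $\HH$, the normalization of every irreducible closed Poisson subvariety of $\RepC$ that is generically symplectic has symplectic singularities.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Apply Theorem \ref{reduction} to \eqref{model}. In the wild case apply it to the space of Stokes representations, which is a non-singular affine quasi Hamiltonian variety for a reductive group \cite[Theorem 8.2]{Boa14}.

(2) We construct a companion on $M_{\ell,n}$. Choose a $G$-invariant complement $\fq$ to $\hh=\HH(\gg^*)$. A $G$-module is orthogonal if and only if it is self-dual and its simple summands of symplectic type have even multiplicity. Since $\gg$ and $\hh$ are orthogonal, so is $\fq$. Let $\HH'\in\fq\otimes\fq$ be invariant, symmetric, and non-degenerate.

The tangent bundle of $M_{\ell,n}$ is the direct sum of the bi-invariant distributions $D_\hh$ and $D_\fq$ defined by $\hh$ and $\fq$ in each factor. Relative to this splitting, $\Pi_{\HH+\HH'}=\Pi_\HH\oplus\Pi_{\HH'}$. Its inverse $\Sigma$ thus satisfies $\langle\Sigma\Pi_\HH\alpha,v\rangle=\alpha(v)$ for $v\in D_\hh$. For invariant $f$ and $h$, take $\alpha=df$ and $v=\Pi_\HH dh$. This shows that the skew part of $\Sigma$ satisfies \eqref{companion} for the bracket of $\HH$. Now apply Theorem \ref{reduction}(1).
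\end{proof}

\subsection{Normality}
Recall that a conjugacy class in a connected group is {\em regular\/} when the dimension of its centralizers is the rank. For regular classes, and only for these, we use the following result of Su \cite[Subsection 1.3, fourth theorem, (iii) and (iv)]{Su26}.

\smallskip\noindent
{\bf (Su)} {\em Let $G$ be semisimple and simply connected, and let $2\ell+n\ge3$. Every scheme-theoretic fiber of $\Hom(\pi,G)\git G\to(G\git G)^n$ is reduced, connected, and Gorenstein. If it is normal, it has a projective log canonical compactification $(X,D)$ with $K_X+D\sim0$.}

\begin{thm}\label{normal}
Let $G$ be connected. In each of the following cases $\RepC$ is normal, and hence has symplectic singularities.
\begin{enumerate}
\item $\ell\ge2$, and all the closures $\overline\Cl_i$ are normal.
\item $\ell=1$, all the closures $\overline\Cl_i$ are normal, and in each simple factor of the adjoint group the images of the $\Cl_i$ are either all trivial or not all unipotent.
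\item $2\ell+n\ge3$, and all the classes $\Cl_i$ are regular.
\end{enumerate}
In particular, the conclusion holds for all closed conjugacy classes whenever $\ell\ge1$.
\end{thm}

The proof rests on the following linear statement. We write $N^\xi$ for the kernel of $\xi$ on a module $N$, and similarly for a subspace of the Lie algebra.

\begin{lem}\label{shell}
Let $K$ be a connected reductive group and $N$ a $K$-module on which every non-zero semisimple element of $\kk$ has rank at least two. Put $U=\kk\oplus N$, and let $W_0$ be any symplectic $K$-module. Then the scheme-theoretic zero fiber of the quadratic momentum mapping $U\oplus U^*\oplus W_0\to\kk^*$ is a normal complete intersection of codimension $\dim K$.
\end{lem}

\begin{proof}
It suffices to treat $W_0=0$. Indeed, the momentum mapping $\mu$ of $U\oplus U^*$ is then flat with normal fibers near the origin \cite[12.1.6]{EGA}, and so everywhere, by homogeneity. The fiber in the statement is the pullback of $\mu$ along a map $W_0\to\kk^*$. So put $\Lambda=\mu^{-1}(0)$; its expected dimension is $d=\dim U+\dim N$.

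{\em Step 1: an incidence count.} The hypothesis implies that $\kk$ acts faithfully on $N$. It also implies that, for every non-zero subspace $\fs$ of a Cartan subalgebra $\ft$,
\begin{equation}\label{torus}
\dim N/N^\fs\ge\dim\fs+1.
\end{equation}
Otherwise some non-zero element of $\fs$ would annihilate all weights of $N$ but at most one, counted with multiplicity.

Let $I=\{(\xi,u)\in\kk\times U;\ \xi\ne0,\ \xi u=0\}$. By the Jordan decomposition, $\kk\setminus\{0\}$ is a finite union of sets $J=K\cdot(\fs^\circ+e)$. Here $\fs\subseteq\ft$ is an intersection of kernels of roots and of weights of $N$, the set $\fs^\circ$ is the part of $\fs$ where no further root or weight vanishes, and $e\in\kk^\fs$ is nilpotent. The part $I_J$ of $I$ over $J$ is irreducible. For $\xi\in J$ we have $\dim J\le\dim\fs+\dim\kk-\dim\kk^\xi$, so
\[
\dim I_J\le\dim\kk+\dim\fs+\dim(N^\fs)^e\le\dim U-1.
\]
Equality throughout is possible only in two cases:
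\[
\text{(i)}\ \ e=0;\qquad\qquad\text{(ii)}\ \ \fs=0\text{ and $e$ has rank one on $N$.}
\]
Indeed, suppose that $\fs\ne0$ and $e\ne0$. By \eqref{torus}, equality forces $e$ to annihilate $N^\fs$. Then so does an $\mathfrak{sl}_2$-triple $(e,h,f)$ in $\kk^\fs$, and \eqref{torus} for $\fs\oplus\CC h$ makes the inequality strict.

{\em Step 2: complete intersection.} The map $\mu$ is a submersion at $(u,u^*)$ if and only if no non-zero element of $\kk$ annihilates both $u$ and $u^*$. Thus $\Lambda$ is non-singular of dimension $d$ over the set of those $u$ whose stabilizer $\kk_u$ is zero. Let $U'$ be an irreducible component of $\{u;\ \dim\kk_u=k\}$, with $k\ge1$. Then $\Lambda|_{U'}$ is a vector bundle of rank $\dim N+k$, so
\[
\dim\Lambda|_{U'}=\dim I|_{U'}+\dim N\le d-1.
\]
Hence $\Lambda$ is a complete intersection of dimension $d$.

{\em Step 3: regularity in codimension one.} By Serre's criterion, it remains to find a point of $\Lambda|_{U'}$ where $\mu$ is a submersion, in the case $\dim\Lambda|_{U'}=d-1$. In this case $I|_{U'}$ has the same closure as some $I_J$ of type (i) or (ii). So $U'$ contains a general point $u=(x,v)$ of $\kk^\xi\times N^\xi$, where $\xi\in\fs^\circ+e$. A covector $v^*\in N^*$ occurs as a component of a point of $\Lambda$ over $u$ if and only if it annihilates $\kk^xv$. It suffices to choose such a $v^*$ so that no non-zero element of $\kk^x$ annihilates both $v$ and $v^*$.

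In case (i), after conjugation by the centralizer of $\fs$, we may suppose that $\kk^x=\ft$ and that $v$ is general in $N^\fs$. Choose $v^*$ general in the annihilator of $N^\fs$. An element of $\ft$ that annihilates $v$ and $v^*$ annihilates every weight of $N$, and so is zero.

In case (ii), under a triple $(e,h,f)$ with $h\in\ft$, we have $N=\CC^2\oplus N_0$ with $N_0$ trivial. The $2$-eigenspace of $h$ in $\mathfrak{gl}(N)$ is a line, so $e$ is a root vector. Let $\ft'\subseteq\ft$ be the kernel of its root. A general $x\in\ft'\oplus\CC e$ has $\kk^x=\ft'\oplus\CC e$, and $\ad\,x$ is invertible on $\kk^e/\kk^x$. Hence the $Z_K(e)$-conjugates of such elements are dense in $\kk^e$, and we may suppose that $x$ is one of them.

Let $w$ span $eN$, so that $v$ is general in $\CC w\oplus N_0$. Suppose that $\eta\in\ft'$ satisfies $\eta v\in\CC w$. Then $\eta$ annihilates $N_0$ and acts on $\CC^2$ by a scalar $t$. The semisimple element $\eta+th$ has rank at most one, so it is zero, and $\eta=0$. Consequently $\kk_u=\CC e$ and $w\notin\kk^xv$. Choose $v^*$ to annihilate $\kk^xv$ with $v^*(w)\ne0$. Then $ev^*\ne0$, as required.
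\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{normal}}]
Normality does not depend on $\HH$, so we take $\HH$ non-degenerate. The assertion about symplectic singularities will then follow from Theorem \ref{moduli}.

{\em Reduction to a simple group.} Let $\widetilde G\to G$ be a central isogeny, with kernel $\Gamma$, from a product of a torus and simply connected simple groups. The preimage of $\overline\Cl_i$ is a union of class closures in $\widetilde G$. In cases (1) and (2) it is normal, so these closures are normal and any two are equal or disjoint. In case (3) they are fibers of the adjoint quotient \cite{Ste65}, and again any two are equal or disjoint. On the preimage of $\HomC$ in $\widetilde G^{2\ell+n}$, the relator takes values in $\Gamma$, and we absorb its value into the first class. Thus $\RepC$ is the quotient by $\Gamma^{2\ell+n}$ of a disjoint union of varieties of the same kind for $\widetilde G$. These split as products, the torus contributing a non-singular factor. We may therefore suppose that $G$ is simple and simply connected.

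{\em Case} (3). By (Su), $\RepC$ is connected and Cohen--Macaulay, hence of pure dimension $d$, say. By Theorem \ref{moduli}, it is a finite union of non-singular leaves of even dimension. Each irreducible component is preserved by the Hamiltonian flows and so is a union of leaves. A leaf of dimension $d$ therefore meets only one component and is open. The complement of these leaves has dimension at most $d-2$, and Serre's criterion gives normality.

{\em Genus one, all classes central.} Here $\RepC=\{(x,y);\ [x,y]=z\}\git G$ for a central element $z$. Conjugation by $x$ and by $y$ sends $(x,y)$ to $(x,zy)$ and to $(z^{-1}x,y)$. Thus $\langle z\rangle^2$ acts trivially on $\RepC$, which is therefore open and closed in the character variety $\Hom(\ZZ^2,G/\langle z\rangle)\git G$. The character variety of a closed surface of positive genus in a connected reductive group is normal \cite{Shu24}; in genus one this rests on \cite{LNY24}.

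{\em The remaining cases.} Now either $\ell\ge2$, or $\ell=1$ and some class has a non-central semisimple part. We use the model \eqref{model}. Let $m\in\Phi^{-1}(\overline\Cl)$ have a closed orbit. We will show that $\Phi$ is flat at $m$ and that its fiber is normal at $m$. The points with these two properties form an invariant open set \cite[11.1.1 and 12.1.6]{EGA}, which then contains all of $\Phi^{-1}(\overline\Cl)$. So $\Phi^{-1}(\overline\Cl)$ is flat with normal fibers over the normal variety $\overline\Cl$. It is therefore normal \cite[6.5.4]{EGA}, and so is its quotient.

Move $m$ within its orbit so that $u_i=1$, and write $v_i=c_i\in\overline\Cl_i$, with semisimple part $s_i$. The stabilizer $K$ of $m$ is the centralizer in $G$ of all the $x_j,y_j,c_i$, embedded diagonally. Put $V=\ker\theta\subseteq\TT_mM_{\ell,n}$. Since $\im\theta^*=\Sigma(\im a)$, the radical of $\sigma|_V$ is $V\cap\im a=a(\ker(1-A))$. As a $K$-module it is $(\gg\oplus\bigoplus\gg^{c_i})/\kk$. Let $W$ be the quotient of $V$ by this radical. By \eqref{rank}, the symplectic $K$-module $W$ decomposes as
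\[
W\cong\kk\oplus\kk^*\oplus W'\oplus W_0,\qquad W'=\gg^{\oplus(2\ell-2)}\oplus\bigoplus_i\gg/\gg^{s_i},\qquad W_0=\bigoplus_i\gg^{s_i}/\gg^{c_i}.
\]
The module $W_0$ is symplectic, being a sum of tangent spaces to nilpotent orbits. By cancellation, $W'$ is symplectic. It is also orthogonal, by means of the Killing form. So each self-dual simple summand of $W'$ has even multiplicity, and $W'\cong N\oplus N^*$ for some $N$. A symplectic module is determined by its underlying module. Hence $W\cong U\oplus U^*\oplus W_0$ symplectically, with $U=\kk\oplus N$.

We verify the hypothesis of Lemma \ref{shell}. The weights being integral, it suffices to consider the generator $\xi\ne0$ of a cocharacter of $K$. Let $\fn\ne0$ be the sum of the positive eigenspaces of $\xi$ on $\gg$. The rank of $\xi$ on $N$ is the dimension of the positive part of $W'$, namely
\[
(2\ell-2)\dim\fn+\sum_i\operatorname{rank}\big((\Ad_{s_i}-1)|_\fn\big).
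\]
For $\ell\ge2$ this is at least two. Let $\ell=1$. If the rank were zero, every $s_i$ would fix $\fn$ and the opposite nilradical. These generate the simple Lie algebra $\gg$, so every $s_i$ would be central, contrary to assumption. If the rank were one, we would have $\prod_i\det(\Ad_{c_i}|_\fn)\ne1$. But $x_1$, $y_1$, and the $c_i$ all preserve $\fn$, and $[x_1,y_1]\prod c_i=1$, so this product equals one. Thus Lemma \ref{shell} applies to $W$ and the identity component of $K$.

Finally, write $\Phi=\Phi(m)\exp\varphi$ near $m$, with $\varphi(m)=0$. An element $\xi\in\kk$ is fixed by $\Ad_{\Phi(m)}$. Hence $\frac12B(\xi,\theta+\oth)$ agrees with $dB(\xi,\varphi)$ up to terms vanishing to second order at $m$. By \eqref{mom}, in local coordinates $v$ centered at $m$,
\[
B(\xi,\varphi)=-\tfrac12\sigma_m(\xi v,v)+O(|v|^3),\qquad\xi\in\kk.
\]
By \eqref{rank}, the components $B(\eta,\varphi)$, for $\eta$ in a basis of a complement to $\kk$, have independent differentials that cut out $V$. So the leading forms of the equations $\varphi=0$ define the product of a vector space with the zero fiber of the momentum mapping of $W$. By Lemma \ref{shell}, they form a regular sequence and define a normal cone. This cone is therefore the tangent cone of the fiber of $\Phi$ at $m$. It follows that the fiber is normal at $m$ and has the expected dimension there. Since source and target are non-singular, $\Phi$ is flat at $m$.
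\end{proof}

Case (3) and the last assertion of (Su) give the following. For the groups in question, this is \cite[Conjecture 1.1(ii)]{AB26}; in \cite{Su26} the compactification is obtained for generic fibers and in type $A$.

\begin{cor}\label{logcy}
Let $G$ be semisimple and simply connected, and let $2\ell+n\ge3$. Every fiber of $\Hom(\pi,G)\git G\to(G\git G)^n$ has symplectic singularities and admits a projective log canonical compactification $(X,D)$ with $K_X+D\sim0$. \qed
\end{cor}

\subsection{A moduli space that is not normal}

\begin{thm}\label{nonnormal}
Let $\ell=0$ and $n=4$.
\begin{enumerate}
\item Let $G=\mathrm{Sp}_4$, and let every $\Cl_j$ be the semisimple class $\Cl$ with eigenvalues $i,-i,1,1$. Then $\RepC$ has two distinct irreducible components that meet. In particular it is not normal.
\item Let $G=\mathrm{Sp}_4^3\rtimes\ZZ/3$, with $\ZZ/3$ permuting the factors, and let every $\Cl_j$ be the closed class $\Cl^3$. Then some irreducible component of $\RepC$ is not normal.
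\end{enumerate}
\end{thm}

\begin{proof}
(1) For $g\in\Cl$, let $V_g=\im(g-1)$, a symplectic plane in $\CC^4$. For $g,g'\in\Cl$, let $\kappa\colon V_g\oplus V_{g'}\to\CC^4$ be the sum of the inclusions, and let $\delta(g,g')$ be its determinant relative to the symplectic volume forms. The function $\delta$ is regular, conjugation invariant, symmetric, and unchanged when an argument is inverted. The symplectic adjoint $\kappa^\dagger$ is the pair of projections onto the two planes, and
\[
g'-g^{-1}=\kappa\circ\big((1-g^{-1})\oplus(g'-1)\big)\circ\kappa^\dagger.
\]
Taking determinants gives $\det(gg'-1)=4\,\delta(g,g')^2$. Also $\det(k^{-1}-1)=\det(k-1)$ for $k\in\mathrm{Sp}_4$. On the quadruples with $g_1g_2g_3g_4=1$, the invariant functions
\[
f_\pm=\delta(g_1,g_2)\pm\delta(g_3,g_4)
\]
therefore satisfy $f_+f_-=0$. It suffices to find a connected subset of $\HomC$ on which neither vanishes identically.

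Embed $\mathrm{GL}_2$ in $\mathrm{Sp}_4$ by $g\mapsto\mathrm{diag}(g,{}^tg^{-1})$. For small $s\in\CC$, let $e_s$ be the column vector $(\sqrt{1-s^2},s)$ and put $d_s=1+(i-1)\,e_s\,{}^te_s\in\mathrm{GL}_2$. Then $d_s\in\Cl$ and $\delta(d_0,d_s)=s^2$. In $\mathrm{GL}_2$, the product $d_0d_s$ has determinant $-1$ and trace $2is^2$. Hence $(d_0d_s)^{-1}$ and $d_0d_{is}$ have the same characteristic polynomial. At $s=0$ both equal $\mathrm{diag}(-1,1)$, which has distinct eigenvalues. So there is a continuous family $h_s\in\mathrm{GL}_2$ with $h_0=1$ and $h_sd_0d_{is}h_s^{-1}=(d_0d_s)^{-1}$. We obtain two families in $\HomC$:
\begin{align*}
&(d_0,\ d_s,\ d_s^{-1},\ d_0^{-1}),&&\text{on which } f_+=2s^2,\\
&(d_0,\ d_s,\ h_sd_0h_s^{-1},\ h_sd_{is}h_s^{-1}),&&\text{on which } f_-=2s^2.
\end{align*}
At $s=0$ they pass through $(d_0,d_0,d_0^{-1},d_0^{-1})$ and $(d_0,d_0,d_0,d_0)$. Let $g$ range over the conjugates of $d_0$ under $\mathrm{SL}(V_{d_0})\subseteq\mathrm{Sp}_4$. These form a connected set that contains $d_0^{-1}$, and each satisfies $g^2=d_0^2$. Since $d_0^4=1$, the quadruples $(d_0,d_0,g,g)$ lie in $\HomC$ and join the two families.

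(2) Let $X$ be the variety in (1), and let $X_1\ne X_2$ be irreducible components through a common point $p$. The variety in (2) is $X^3/(\ZZ/3)$. The three cyclic permutations of the component $X_1\times X_1\times X_2$ are distinct, so this component maps finitely and birationally onto a component of the quotient. The map identifies $(x,p,p)$ with $(p,x,p)$ for $x\in X_1$, so it is not an isomorphism. Its image is therefore not normal.
\end{proof}

\section{Scholium}\label{schol}

\subsection{}
Quasi Poisson structures for a degenerate $\HH$ occur already in \cite{LBS15,Sev15}. The tensor $\Pi$, its foliations, and its inverse pairing along the leaves are due to Li-Bland and \v Severa. For non-degenerate $\HH$, the quasi Hamiltonian leaves of Theorem \ref{leafwise} are those of \cite{AKSM02,BC05}. What Section \ref{md} adds is the criterion \eqref{star} and the identity \eqref{JR} for degenerate data.

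The partition in Theorem \ref{reduction} is the counterpart of the stratifications of \cite{SL91,May22}. The descent of regularity in Lemma \ref{descent} is close to arguments in \cite{Bea00,Bri98,HJ14}. Its combination with \eqref{key} is what replaces the codimension estimates and resolutions used in earlier work. The passage to a quadratic tangent cone follows \cite{GM88,HSS24}, and the count by stabilizer dimension in Lemma \ref{shell} follows \cite{Pan94}. Theorem \ref{nonnormal} was suggested by the known fact that the Hamiltonian reduction of four copies of $\CC^2$ by $\mathrm{SL}_2$ is a union of two quadric cones; see, e.g., \cite{GS26}.

\subsection{}
Kaledin, Lehn, and Sorger conjectured that the irreducible components of the Hamiltonian reduction of $V\oplus V^*$, for a module $V$ over a reductive group, have symplectic singularities; see \cite{Ter14}. The paper \cite{HSS20} proves this under a largeness hypothesis. Complement \ref{hamiltonian} proves it in general after normalization.

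\subsection{}
Some questions remain. Theorem \ref{normal} does not decide normality in genus one when all classes are unipotent up to the center, except when they are all central or all regular. In genus zero we have no classification of the classes for which normality fails. Theorem \ref{moduli} applies in all these cases. We make no assertion about $\mathbb Q$-factoriality or about symplectic resolutions.

\end{document}
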